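\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[margin=23mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\hM}{\widehat M}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title{Odd Generalized Hypercomplex Four-Manifolds\\
by the Maximum Principle}
\author{Claude}
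\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ren's classification of untwisted generalized
hypercomplex structures of odd type on closed four-manifolds, and of the
local normal form behind it. The proof rests on one identity: the leafwise
derivative intertwines a scalar elliptic operator on the canonical line
bundle with a drift Laplacian. Applied to the solution of a Yamabe-type
equation, this identity and the maximum principle show that the canonical
foliation is Riemannian. Applied to local primitives of one-forms, they
supply the coframes of the models. No classification of transversely
conformal or similarity flows, no Ricci flow and no small-divisor estimate
is needed.
\end{abstract}

\section{Introduction}
A generalized hypercomplex structure on $M$ is an ordered triple of
orthogonal endomorphisms $\mathcal J_1,\mathcal J_2,\mathcal J_3$ of
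$TM\oplus T^*M$ which multiply like the imaginary quaternion units, and for
which every $\mathcal J_a=\sum a_i\mathcal J_i$, $a\in S^2$, is a generalized
complex structure \cite{Gualtieri,Stienon}. We take $\dim M=4$ and the
untwisted Courant bracket. The structure is \emph{odd}, or of \emph{pure
type one}, if its pure spinors are odd forms. We write $\pi_i$ for the Poisson
tensor of $\mathcal J_i$. Two structures are \emph{equivalent} if they differ
by a diffeomorphism, a closed real $B$-field and a constant rotation of the
triple.

Fino and Grantcharov \cite{FG} found an odd structure on the
Kodaira--Thurston manifold and asked about spheres of intermediate type.
Ren \cite{Ren} answered their question in dimension four with
Theorems~\ref{thm:A} and~\ref{thm:B} below. We give a simpler proof of both.

The local model is built from a coframe $\eta=(\eta^1,\eta^2,\eta^3)$ on a
three-manifold satisfying the Gauduchon--Tod (GT) equations \cite{GT}
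\begin{equation}\label{eq:GT}
 d\eta^i=\theta\wedge\eta^i-\kappa\,{*\eta^i}.
\end{equation}
Here $\theta$ is a one-form, $\kappa$ is a function, and
$*\eta^i=\eta^j\wedge\eta^k$ for cyclic $(i,j,k)$. We call a coframe
$(\lambda,\eta^1,\eta^2,\eta^3)$ on $M$, together with a real two-form $B$, a
\emph{presentation} $(\lambda,\eta,B)$ of the triple if $\mathcal J_i$ has the
pure spinor
\begin{equation}\label{eq:spinor}
 \rho_i=e^{B+\ii\lambda\wedge\eta^i}(\eta^j-\ii\eta^k),
 \qquad (i,j,k)\text{ cyclic}.
\end{equation}
The dual frame is always denoted $(X,E_1,E_2,E_3)$.

\begin{maintheorem}[Ren]\label{thm:A}
For an odd generalized hypercomplex structure on a four-manifold there is
exactly one line bundle $L\subset TM$ with
$\Span\{\pi_1,\pi_2,\pi_3\}=L\wedge TM$, and $TM\cong L^{\oplus4}$.
Each point has a neighbourhood $I\times N^3$ on which, after a closed
$B$-field transformation, the structure is presented by
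\begin{equation}\label{eq:local}
 (dt,\ \eta,\ -t\,{*\theta})
\end{equation}
for a GT coframe $\eta$ on $N$. Every GT coframe arises in this way.

The models of $\eta$ and $\eta'$ are locally equivalent exactly when
$\psi^*\eta'=f^{-1}R\eta$ for some local diffeomorphism $\psi$, nowhere-zero
function $f$ and constant $R\in\operatorname{SO}(3)$. Then
$\psi^*\theta'=\theta-d\log|f|$ and $\psi^*\kappa'=f\kappa$. The equivalences
over $\psi$ are the maps $(t,x)\mapsto(f(x)(t+u(x)),\psi(x))$ with
$d{*(du+u\theta)}=0$, the choice $u=0$ included. Such a map pulls the second
model back to the rotated first model transformed by $-{*(du+u\theta)}$.
\end{maintheorem}

The leaves of $L$ form the \emph{canonical foliation}. It is
\emph{Riemannian} if it has an invariant transverse metric, and \emph{taut} if
its leaves are geodesics of some metric on $M$. The section $K=\kappa X$ of
$L$ does not depend on the presentation. The compact models of \cite{Ren} are
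the following.
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item \emph{Berger quotients.} Identify $\RR^3$ with the imaginary
quaternions, with basis $e_1,e_2,e_3$, and fix $r\ge0$. For $g\in\SU(2)$ put
\begin{equation}\label{eq:Berger}
 \xi=-2\,dg\,g^{-1},\qquad \vartheta=r\,ge_3g^{-1},\qquad
 \eta=\frac{\xi-d\vartheta}{1+r^2},\qquad \theta=\vartheta\cdot\eta .
\end{equation}
Take $(dt,\eta,dt\wedge\theta)$ on $\SU(2)\times\RR$, and divide by a discrete
cocompact group of right translations preserving $\vartheta$. The round case
is $r=0$.

\item \emph{Axis quotients.} On $\RR^4$ take
\begin{equation}\label{eq:axis}
 \lambda=e^t dy,\qquad \eta^1=e^{-t}dx,\qquad
 \eta^2+\ii\eta^3=e^{\ii\varphi}(dt+\ii\,d\varphi),\qquad
 B=\tau\,\eta^1\wedge d\varphi,
\end{equation}
with $\tau\in\Span_\RR\{\cos\varphi,\sin\varphi\}$. Divide by a discrete group
$\Gamma$ of maps
\begin{equation}\label{eq:deck}
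 (x,y,t,\varphi)\mapsto
 \bigl((-1)^me^ux+x_0,\ (-1)^me^{-u}y+y_0,\ t+u,\ \varphi+\pi m\bigr),
 \qquad m\in\ZZ.
\end{equation}
The elements with $u=m=0$ must form a lattice $\Lambda\subset\RR^2$, and the
pairs $(u,\pi m)$ must form a lattice $\Pi\subset\RR^2$.

\item \emph{Circle bundles.} Take $(\lambda,dx,\lambda\wedge\beta)$ on a
principal circle bundle over $\RR^3/\Lambda$, where $\lambda$ is a connection
with nonzero constant curvature and $\beta$ is a constant one-form.

\item \emph{Constant tori.} Take $(dt,dx,0)$ on $(\RR\times\RR^3)/\Gamma$ for a
lattice $\Gamma$.
\end{enumerate}

\begin{maintheorem}[Ren]\label{thm:B}
An odd generalized hypercomplex structure on a closed connected four-manifold
$M$ has Riemannian canonical foliation. It is equivalent to a member of
precisely one of the families \textup{(I)--(IV)}, none of which is empty:
\[
 \renewcommand{\arraystretch}{1.2}
 \begin{array}{c|l|c}
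 b_1(M)&\text{family}&\text{a finite cover of }M\\\hline
 1&\text{Berger quotients}&S^3\times S^1\\
 2&\text{axis quotients, which are not taut}&N_C\times S^1\\
 3&\text{circle bundles with nonzero Euler class}&\mathrm{KT}\\
 4&\text{constant tori}&T^4
 \end{array}
\]
In the table $N_C$ is the torus bundle over $S^1$ with monodromy
$C\in\operatorname{SL}(2,\ZZ)$, $\operatorname{tr}C>2$, and $\mathrm{KT}$ is
$S^1$ times the circle bundle of Euler number one over $T^2$.

The manifold $M$ is parallelizable, with $b_2=2b_1-2$. The three conditions
$K\equiv0$, $b_2>0$ and ``$M$ is symplectic'' are equivalent. When they fail,
$K$ has no zeros and the foliation is oriented and taut. If every leaf is
closed, the leaves are the fibres of a principal circle bundle.
\end{maintheorem}

The proof in \cite{Ren} is, to our knowledge, the only earlier one. It
obtains Riemannianity from Rigal's rigidity theorem, an analysis of
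scalar-affine dynamics after Ghys, and a period computation on a Hopf
manifold. It then uses Asuke's theory of transverse similarity flows, theorems
of Molino, Caron--Carri\`ere, Nozawa--Royo Prieto and Epstein, Hamilton's
theorem on positive Ricci curvature, and a Diophantine estimate.

We work instead with an elliptic operator $\Box$ on sections $uX$ of $L$. Its
leafwise derivative is a drift Laplacian applied to the leafwise derivative
$\dot u$. Because the twist is exact and $b_1>0$, the operator has a kernel, so
$\Box u=\epsilon u^3$ has a positive solution with $\epsilon=0$ or $1$. The
maximum principle gives $\dot u=0$, which is Riemannianity. The value
$\epsilon=0$ leads to families (I), (III) and (IV), and $\epsilon=1$ leads to
(II). In families (I), (II) and (IV) the same identity produces $\lambda$ and
normalizes $B$ in one step. From foliation theory we use only the fact that
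the basic functions of a transversely parallelizable foliation are the
functions on a manifold.

Several ingredients are due to others. The pointwise normal form goes back to
Pantilie \cite{Pantilie}. The structure equations, the restriction of $\Box$ to
basic sections, its resonant modes on the axis models, the Gauss map in
Lemma~\ref{lem:surface} and the closing topological arguments all appear in
\cite{Ren}, although we use the Gauss map for a different purpose. In
\cite[\S3.2]{Ren} an elliptic operator is commuted with a flow already known to
be isometric; our identity needs no such hypothesis. Our use of $\Box$ is
modelled on Gauduchon's Hodge theory of compact complex surfaces
\cite{Gauduchon}, and the nonlinear equation is solved as in the negative case
of the Yamabe problem \cite{KW}. Proposition~\ref{prop:Berger} adapts Tod's
Killing field \cite{Tod} and the compact classification in \cite{GT}. All of
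these steps are proved below, and no result of \cite{Ren} is assumed. That
paper also determines the moduli and finite coverings within each family. Those
supplements to the two theorems are not revisited here.

\paragraph{Organization.}
Section~\ref{sec:A} derives the structure equations and Theorem~\ref{thm:A}.
Section~\ref{sec:B} constructs $\Box$, treats the two values of $\epsilon$ in
turn, and completes Theorem~\ref{thm:B}.

\subsection*{Notation and conventions}
Clifford multiplication is $(Z+\zeta)\cdot\rho=\iota_Z\rho+\zeta\wedge\rho$,
and the $+\ii$ eigenspace of $\mathcal J_a$ annihilates $\rho_a$. For
$a\in\RR^3$ we write $\eta^a=\sum a_i\eta^i$. A form $\omega$ is
\emph{horizontal} if $\iota_X\omega=0$, and \emph{basic} if $d\omega$ is
horizontal too. Horizontal four-forms vanish. We put
\[
 \vol=\eta^1\wedge\eta^2\wedge\eta^3,\qquad \Omega=\lambda\wedge\vol,\qquad
 H=dB .
\]
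The star $*$ acts on horizontal forms, with $\eta$ oriented and orthonormal.
The four-dimensional star $\star$ is given on one-forms by $\star\lambda=\vol$
and $\star\eta^i=-\lambda\wedge{*\eta^i}$.

\section{Proof of Theorem A}\label{sec:A}

\begin{proposition}\label{prop:linear}
Every $(\lambda,\eta,B)$ presents an odd quaternionic triple, with
$\pi_i=X\wedge E_i$, and replacing $\eta$ by $R\eta$ rotates that triple.
Conversely, an odd triple determines a line bundle $L\subset TM$. Any local
generator $X$ of $L$ and any $\lambda$ with $\lambda(X)=1$ belong to exactly
one presentation. Presentations of the same triple differ by rescalings and
shifts,
\begin{equation}\label{eq:moves}
 (\lambda,\eta,B)\mapsto(f^{-1}\lambda,f\eta,B),\qquad
 (\lambda,\eta,B)\mapsto(\lambda+\nu,\eta,B+{*\nu}),
\end{equation}
where $f$ has no zeros and $\nu$ is horizontal. The first sends $X$ to $fX$.
\end{proposition}

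\begin{proof}
Identify each of the ordered bases $(X,\eta^1,\eta^2,\eta^3)$ and
$(\lambda,E_1,E_2,E_3)$ with the standard basis of $\HH$, and let
$\mathcal J_i$ be left multiplication by $e_i$. This triple is orthogonal and
covariant under rotations. It has $\pi_i=X\wedge E_i$ and the spinors
\eqref{eq:spinor} with $B=0$. A $B$-field transformation gives the general
case. Expanding \eqref{eq:spinor},
\begin{equation}\label{eq:phi}
 \rho_i=\phi_j-\ii\phi_k,\qquad
 \phi_i=e^B(\eta^i-\lambda\wedge{*\eta^i}).
\end{equation}

Now let an odd triple be given. In the spin representation, $\mathcal J_a$
acts on the eight-dimensional space of odd forms by $\pm2\ii$ on the lines of
$\rho_a$ and $\bar\rho_a$, and by zero on a complement \cite{Gualtieri}. As a
module over $\Span\{\mathcal J_i\}\cong\mathfrak{su}(2)$, this space is
therefore the adjoint module plus a trivial one. So there are real odd forms
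$\phi_i$, unique up to a common factor, with $\rho_a=\phi_b-\ii\phi_c$ for every
oriented orthonormal basis $(a,b,c)$.

Write $\phi_i=\eta^i+\Phi_i$ in degrees one and three. The Mukai pairing
satisfies $(\rho_a,\rho_a)=0\ne(\rho_a,\bar\rho_a)$ for all $a$, which says that
\[
 \eta^i\wedge\Phi_j+\eta^j\wedge\Phi_i=2\delta_{ij}\Omega
\]
for a nonzero four-form $\Omega$. In particular the $\eta^i$ are independent.
Let $L$ be their common kernel, and define $X\in L$ by $\iota_X\Omega=\vol$.
Multiplying the $\phi_i$ by $f$ multiplies $X$ by $f$.

If $\lambda(X)=1$, the three-forms $\Phi_j'=\Phi_j+\lambda\wedge{*\eta^j}$ make
$\eta^i\wedge\Phi'_j$ skew in $i,j$. Triples of three-forms with this property
form a space of dimension six, into which $B\mapsto(B\wedge\eta^j)_j$ injects
the two-forms. Hence \eqref{eq:phi} holds for a unique $B$. The moves
\eqref{eq:moves} realize all choices of $X$ and $\lambda$: the first multiplies
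$\phi_i$ by $f$, and the second fixes it because
${*\nu}\wedge\eta^i=\nu\wedge{*\eta^i}$.
\end{proof}

\begin{proposition}\label{prop:integrable}
The sphere presented by $(\lambda,\eta,B)$ is integrable if and only if
\eqref{eq:GT} holds on $M$ for some one-form $\theta$ and function $\kappa$, and
\begin{equation}\label{eq:H}
 \iota_XH={*\mu},\qquad\text{where }\
 \mu:=\iota_X(d\lambda+\theta\wedge\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho_a=e^\Theta\alpha$ with $\Theta=B+\ii\lambda\wedge\eta^a$ and
$\alpha=\eta^b-\ii\eta^c$. Integrability of $\mathcal J_a$ means that
$d\rho_a=(Z+\zeta)\cdot\rho_a$ for some $Z+\zeta$
\cite[Theorem~2.9]{Gualtieri}. This equation reads
\[
 d\alpha+d\Theta\wedge\alpha=\alpha(Z)+(\zeta+\iota_Z\Theta)\wedge\alpha ,
\]
so it is solvable exactly when $\alpha\wedge d\alpha=0$ and
$d\Theta\wedge\alpha=0$.

The first condition holds for all $a$ exactly when $\eta^b\wedge d\eta^b$ is
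independent of the unit vector $b$. This three-form is then divisible by every
$\eta^b$, so it equals $-\kappa\vol$ for some $\kappa$. Write
$d\eta+\kappa\,{*\eta}=\lambda\wedge A\eta+A'{*\eta}$ with matrices $A,A'$. The
identities $\eta^b\wedge(d\eta^b+\kappa\,{*\eta^b})=0$ say that $A$ is scalar
and $A'$ is skew. This is \eqref{eq:GT}.

Given \eqref{eq:GT}, we have
$\iota_Xd\Theta=\iota_XH+\ii\mu\wedge\eta^a+\ii\kappa\,{*\eta^a}$. Also
${*\eta^a}\wedge\alpha=0$ and
$\ii\mu\wedge\eta^a\wedge\alpha=-{*\mu}\wedge\alpha$. So the second condition
is $(\iota_XH-{*\mu})\wedge\alpha=0$, and for all $a$ together this is
\eqref{eq:H}.
\end{proof}

A rescaling replaces $\theta$ by $\theta+d\log|f|$ and $\kappa$ by $\kappa/f$.
Say that a form $w$ has \emph{weight} $k$ if rescaling multiplies it by
$f^{-k}$, and put $Dw=dw+k\theta\wedge w$. This has weight $k$ again, and
$D^2w=k\,d\theta\wedge w$. The forms $\lambda$ and $\kappa$ have weight $1$, as
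does the coefficient $u$ of a section $uX$. The $\eta^i$ have weight $-1$, and
$*$ lowers the weight of a one-form by $1$. For a function $w$ of any weight we
write
\[
 Dw=\dot w\,\lambda+\nabla w,\qquad \nabla w=\textstyle\sum_i w_{,i}\,\eta^i .
\]
In this notation $\mu=\iota_XD\lambda$, and \eqref{eq:GT} gives
\begin{equation}\label{eq:D}
 D\eta^i=-\kappa\,{*\eta^i},\qquad D{*\eta^i}=0,\qquad D\vol=0,\qquad
 \dot\kappa=0,\qquad d\theta={*D\kappa}.
\end{equation}
For the last two identities, apply $D$ to the first to get
$d\theta\wedge\eta^i=D\kappa\wedge{*\eta^i}$. Contracting with $X$ and wedging
with $\eta^i$ gives $\dot\kappa=0$, hence $\iota_Xd\theta=0$, and the formula
for $d\theta$ follows. If $\theta(X)=0$, then $\eta$, $\theta$ and $\kappa$ are
all basic.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\pi_i=X\wedge E_i$, the Poisson tensors span $L\wedge TM$, and $L$ is
recovered as $\{v:v\wedge\pi_i=0\text{ for all }i\}$. The $\eta^i$ have weight
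$-1$, so $TM/L\cong(L^*)^{\oplus3}\cong L^{\oplus3}$.

Rescale locally so that $\theta(X)=0$; this is an ordinary differential
equation along the leaves. Then $\eta$ is a GT coframe on a local leaf space
$N$. Choose $t$ with $Xt=1$ and take $\lambda=Dt=dt+t\theta$. The form
$D\lambda=t\,d\theta$ is horizontal, so $\mu=0$, and $H$ is a closed horizontal
form, hence a form on $N$. Replacing $t$ by $t+v$, with $v$ a function on $N$,
adds $d{*Dv}$ to $H$. The elliptic equation $d{*Dv}=-H$ is locally solvable, so
we may assume that $B$ is closed. Removing it leaves $(Dt,\eta,0)$, which is a
shift of \eqref{eq:local}. Conversely $(Dt,\eta,0)$ satisfies \eqref{eq:H} for
every GT coframe.

By Proposition~\ref{prop:linear}, an equivalence $\Psi$ of two models has
$\Psi^*\eta'=f^{-1}R\eta$ and takes $f^{-1}X$ to $X'$. Both coframes are basic,
so $f$ is basic and $\Psi(t,x)=(f(t+u),\psi(x))$ for a function $u$ on $N$. The
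formulas for $\theta'$ and $\kappa'$ are the rescaling rules. Any map of this
form pulls $(D't',\eta',0)$ back to $(fD(t+u),f^{-1}R\eta,0)$. By
\eqref{eq:moves} this presents the same triple as $(Dt,R\eta,-{*Du})$. So the
map is an equivalence precisely when $*Du$ is closed.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}
Let $M$ be closed and connected. Put $\hM=M$ if $L$ is orientable. Otherwise
let $\hM$ be the double cover that orients $L$, with deck involution $\jmath$.
Presentations exist globally on $\hM$, and all integrals are over $\hM$ unless
stated otherwise. The isomorphism $TM\cong L\otimes\HH$ orients $M$, and the
vector field $X$ on $\hM$ shows that $\chi(M)=0$. By Poincar\'e duality,
\begin{equation}\label{eq:betti}
 b_2=2b_1-2,\qquad\text{and hence}\qquad b_1\ge1,
\end{equation}
for both $M$ and $\hM$.

We use three standard facts about a real second-order scalar operator $P$ with
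positive definite symbol on a closed connected manifold.
\begin{enumerate}[label=(E\arabic*),nosep,leftmargin=*]
\item\label{E1} $P$ has index zero. If $P1=0$, every solution of $Pf=qf$ with
$q\ge0$ is constant, and $C^\infty=\im P\oplus\RR$ (Fredholm theory and the
strong maximum principle).
\item\label{E2} $P$ has a real eigenvalue with a positive eigenfunction, and no
real eigenvalue is larger \cite[Lemma~4.1]{AMS}.
\item\label{E3} If $0<u_-\le u_+$, $Pu_-\ge u_-^3$ and $Pu_+\le u_+^3$, then
$Pu=u^3$ has a smooth solution between $u_-$ and $u_+$ (monotone iteration
\cite{KW,Sattinger}).
\end{enumerate}

\subsection{Automatic Riemannianity}
Fix a presentation. For $u$ of weight one, $\dot u$ has weight zero, and we
define
\begin{equation}\label{eq:box}
 (\Box u)\vol:=d{*\nabla u}+\dot u\,H+{\star d\dot u},\qquad
 (\Box_0f)\,\Omega:=d{\star df}+df\wedge H .
\end{equation}

\begin{lemma}\label{lem:key}
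The right side of the first formula is horizontal, so $\Box$ is well defined.
Both $\Box$ and $\Box_0$ have principal part $X^2+\sum E_i^2$, and
\begin{equation}\label{eq:key}
 d\bigl((\Box u)\vol\bigr)=(\Box_0\dot u)\,\Omega .
\end{equation}
If $u$ is defined on all of $\hM$, and either $(\Box u)\vol$ is closed or
$\Box u=u^3$, then $\dot u=0$.
\end{lemma}

\begin{proof}
The form $D^2u=u\,d\theta$ is horizontal. Expanding
$D^2u=d\dot u\wedge\lambda+\dot uD\lambda+D\nabla u$ and contracting with $X$
gives $\iota_XD\nabla u=\nabla\dot u-\dot u\mu$. By \eqref{eq:D} and
\eqref{eq:H}, the contractions with $X$ of the three terms in \eqref{eq:box}
are therefore
\[
 {*(\nabla\dot u-\dot u\mu)},\qquad \dot u\,{*\mu},\qquad -{*\nabla\dot u},
\]
and their sum is zero. The principal parts are read off from \eqref{eq:box}.
Applying $d$ to the definition of $\Box$ gives \eqref{eq:key}.

Since $u^3\vol$ has weight zero, $d(u^3\vol)=3u^2\dot u\,\Omega$. In the two
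cases of the last assertion we thus have $\Box_0\dot u=0$ or
$\Box_0\dot u=3u^2\dot u$. By \ref{E1}, $\dot u$ is constant, and Stokes'
theorem gives $\dot u\int u^2\,\Omega=0$.
\end{proof}

Two special cases of \eqref{eq:box} will be used repeatedly. If $\dot u=0$,
then $(\Box u)\vol=d{*Du}$. If $\dot u=1$, then $Du=\lambda+\nabla u$, and
\eqref{eq:moves} shows that
\begin{equation}\label{eq:time}
 (\Box u)\vol=dB',\qquad
 \text{where $(Du,\eta,B')$ is a presentation of the given triple.}
\end{equation}
We also record that a horizontal one-form $\sigma$ of weight zero has
$\star\sigma=-\lambda\wedge{*\sigma}$, so \eqref{eq:H} gives
\begin{equation}\label{eq:div}
 d{\star\sigma}-\sigma\wedge H=\lambda\wedge D{*\sigma}.
\end{equation}
The next lemma uses the exactness of $H$.

\begin{lemma}\label{lem:harmonic}
Every class in $H^1(\hM;\RR)$ has a representative $\sigma$ such that
$\sigma(X)$ is $L^2(\Omega)$-orthogonal to $\im\Box$, and such that, if
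$\sigma(X)\equiv0$, then $\sigma=\sum s_i\eta^i$ with $\Box s_i=0$.
Consequently $\ker\Box\ne0$.
\end{lemma}

\begin{proof}
For closed $\sigma$ the form $d{\star\sigma}-\sigma\wedge H$ has integral zero,
because $H=dB$. By \ref{E1}, the operator
$f\mapsto d{\star df}-df\wedge H$ maps onto the four-forms of integral zero.
So the class has a representative with $d{\star\sigma}=\sigma\wedge H$. For
every $u$, integration by parts gives
\[
 \int\sigma(X)\,(\Box u)\,\Omega
 =\int\sigma\wedge\bigl(d{*\nabla u}+\dot uH+{\star d\dot u}\bigr)
 =\int\dot u\,(\sigma\wedge H-d{\star\sigma})=0 .
\]

Suppose that $\sigma=\sum s_i\eta^i$. The equation $d\sigma=0$ gives
$\dot s_i=0$ and $s_{k,j}-s_{j,k}=\kappa s_i$ for cyclic $(i,j,k)$, while
\eqref{eq:div} gives $\sum s_{i,i}=0$. Hence
\[
 d(s_3\eta^2-s_2\eta^3)
 =-(s_{2,2}+s_{3,3})\,{*\eta^1}+(s_{2,1}-\kappa s_3)\,{*\eta^2}
  +(s_{3,1}+\kappa s_2)\,{*\eta^3}={*Ds_1}.
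\]
So $\Box s_1=0$, and likewise $\Box s_2=\Box s_3=0$.

By \eqref{eq:betti} there is a nonzero class. Its representative gives a
nonzero element of the cokernel or of the kernel of $\Box$. As the index is
zero, $\ker\Box\ne0$ in either case.
\end{proof}

\begin{proposition}\label{prop:normal}
On $\hM$ there is a presentation, which we call \emph{normal}, with
\begin{equation}\label{eq:normal}
 \theta(X)=0,\qquad d{*\theta}=\epsilon\vol,\qquad\epsilon\in\{0,1\}.
\end{equation}
The triple determines $\epsilon$. It determines $\eta$ up to a constant factor,
which is $\pm1$ if $\epsilon=1$. In particular $\jmath^*\eta=-\eta$, and the
canonical foliation of $M$ is Riemannian.
\end{proposition}

\begin{proof}
By \ref{E2} and Lemma~\ref{lem:harmonic} there is $u_0>0$ with
$\Box u_0=q_0u_0$ and $q_0\ge0$. If $q_0=0$, take $u=u_0$ and $\epsilon=0$. If
$q_0>0$, a small and a large multiple of $u_0$ satisfy the hypotheses of
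\ref{E3}, and we take a positive solution of $\Box u=u^3$ and $\epsilon=1$.
Lemma~\ref{lem:key} gives $\dot u=0$, so $d{*Du}=\epsilon u^3\vol$. Rescaling by
$u$ turns $\theta$ into $Du/u$ and $*\theta$ into $*Du$. This proves
\eqref{eq:normal}, which says that $\dot1=0$ and $\Box1=\epsilon$.

Up to sign, a second normal coframe is $u\eta$ with $u>0$ and
$\Box u=\epsilon'u^3$. Evaluating at the extrema of $u$ gives
$\epsilon'\max u^2\le\epsilon\le\epsilon'\min u^2$. Thus $\epsilon'=\epsilon$,
and $u=1$ if $\epsilon=1$. If $\epsilon=0$, then $u$ is constant by \ref{E1}.

It follows that $\jmath^*\eta$ is a constant multiple of $\eta$. The constant
is $-1$, because $\jmath$ is an involution reversing $L$. The basic metric
$\sum(\eta^i)^2$ therefore descends to $M$.
\end{proof}

From now on presentations are normal unless stated otherwise. Then $\dot u=Xu$
and $d\vol=0$.

\begin{lemma}\label{lem:straighten}
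\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\epsilon=1$, every class in $H^1(\hM;\RR)$ has a basic representative.
\item If $\epsilon=0$ and some closed one-form $\sigma$ has
$\int\sigma\wedge\vol\ne0$, there is a normal presentation with $d\lambda=0$ and
$H=-\lambda\wedge{*\theta}$.
\item If $\kappa\equiv0$, the mean value of $|\theta|^2$ with respect to
$\Omega$ is $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be closed, and write $\sigma=dU$ locally. The operator
$\Box-\epsilon$ kills constants, so $(\Box-\epsilon)U$ is a global function. By
\ref{E1} we can add an exact form to $\sigma$ so that this function is a
constant $k$. Now \eqref{eq:key}, applied to $\Box U=\epsilon U+k$, gives
\[
 \Box_0\,\sigma(X)=\epsilon\,\sigma(X).
\]
Hence $\sigma(X)$ is constant, and is zero if $\epsilon=1$. This proves (i).

In (ii) the constant is nonzero, so we may assume $\sigma(X)=1$. Take
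$\lambda=\sigma=DU-U\theta$. By \eqref{eq:time} and \eqref{eq:moves},
$H=k\vol-d(U{*\theta})=k\vol-\lambda\wedge{*\theta}$. As $\lambda$ is closed and
$H$ is exact, $0=\int\lambda\wedge H=k\int\Omega$.

In (iii), $\theta$ is closed by \eqref{eq:D}, and
$D{*\theta}=(\epsilon-|\theta|^2)\vol$. Integrate \eqref{eq:div} with
$\sigma=\theta$.
\end{proof}

\subsection{Tori, circle bundles and Berger quotients}
In this subsection $\epsilon=0$, so $\ker\Box=\RR$ and
$C^\infty(\hM)=\im\Box\oplus\RR$.

\begin{proposition}\label{prop:taut}
The line $L$ is orientable and $\kappa$ is constant. If $\kappa\ne0$, then
$b_1=1$. If $\kappa=0$, then $\theta=0$ and $b_1$ is $3$ or $4$. Unless
$b_1=3$, there is a normal presentation with $d\lambda=0$ and
$H=-\lambda\wedge{*\theta}$.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, $(\Box\kappa)\vol=d(d\theta)=0$, so $\kappa$ is constant.
Define $\ell[\sigma]=\int\sigma\wedge\vol$ on $H^1(\hM;\RR)$. If
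$\ell[\sigma]=0$, the representative from Lemma~\ref{lem:harmonic} has
$\sigma(X)$ orthogonal to $\im\Box\oplus\RR$, hence zero. Thus $\sigma=\eta^s$
for a constant vector $s$, and $0=\sigma\wedge d\sigma=-\kappa|s|^2\vol$.

So $\ker\ell=0$ if $\kappa\ne0$. If $\kappa=0$, then $\theta=0$ by
Lemma~\ref{lem:straighten}(iii), and the $\eta^i$ are closed. Their classes are
independent, since an exact one-form has a zero, so they form a basis of
$\ker\ell$. Together with \eqref{eq:betti} this gives the values of $b_1(\hM)$,
and shows that $\ell\ne0$ unless $b_1(\hM)=3$.
Lemma~\ref{lem:straighten}(ii) then gives the presentation.

Suppose that $L$ is not orientable. The involution $\jmath$ preserves the
orientation and negates $\eta$ and $\vol$. So it acts as $-1$ on $\ker\ell$ and
on $H^1/\ker\ell$. Then $b_1(M)=0$, contrary to \eqref{eq:betti}.
\end{proof}

\begin{proposition}\label{prop:flat}
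If $\kappa=0$, the structure belongs to family \textup{(IV)} when $b_1=4$ and
to family \textup{(III)} when $b_1=3$.
\end{proposition}

\begin{proof}
If $b_1=4$, the coframe $(\lambda,\eta)$ and the form $B$ are closed. The dual
vector fields commute, and their flows identify $M$ with a constant torus.

If $b_1=3$, the classes of the $\eta^i$ are a basis of $H^1(M;\RR)$, so the
periods of $\eta$ form a lattice $\Lambda$. Integration gives a submersion
$p:M\to\RR^3/\Lambda$ which is onto on fundamental groups. Its fibres are
therefore connected, and are the leaves. Fibre integration anticommutes with
$d$, so by \eqref{eq:H} the period $T=p_*\lambda$ of $X$ satisfies
\[
 {*dT}=-{*p_*(\lambda\wedge\mu)}=-p_*H .
\]
The right side is closed. Hence $T$ is harmonic, and so constant.

After a constant rescaling, $X$ generates a principal circle action of period
$2\pi$. Choose for $\lambda$ a connection with constant curvature $F$. Then
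$F\ne0$, since $\ell=0$. Now $\mu=0$, so $H$ is basic. Adding $dv$ to $\lambda$,
for a function $v$ on the base, adds $d{*dv}$ to $H$, and we can make $H$
constant. Write $H=F\wedge\beta$ with $\beta$ constant. Then
$B-\lambda\wedge\beta$ is closed.
\end{proof}

\begin{proposition}\label{prop:Berger}
If $\kappa\ne0$, the structure belongs to family \textup{(I)}. Conversely,
\eqref{eq:Berger} is a GT coframe with $\kappa=1$.
\end{proposition}

\begin{proof}
Rescale so that $\kappa=1$. Then $d\theta={*\theta}$ and
$H=d(\lambda\wedge\theta)$, so we may take $B=\lambda\wedge\theta$. Write
$\theta=\sum\theta_i\eta^i$, $\vartheta=(\theta_1,\theta_2,\theta_3)$ and
$V=\sum\theta_iE_i$. By Cartan's formula, $S^i=\Lie_V\eta^i$ is given by
\begin{equation}\label{eq:S}
 S=d\vartheta+|\theta|^2\eta-\vartheta\,\theta-\vartheta\times\eta .
\end{equation}
Regard $S$ as a matrix in the coframe $\eta$. It is trace-free because
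$\Lie_V\vol=d{*\theta}=0$. It is symmetric because
$\sum S^i\wedge\eta^i=d\theta-{*\theta}=0$. Hence $\Lie_V{*\eta^i}=-{*S^i}$.
Applying $\Lie_V$ to $d{*\eta^i}=2\theta_i\vol$ gives
$d{*S^i}=-2(V\theta_i)\vol$. By \eqref{eq:S},
$\sum d\theta_i\wedge{*S^i}=(|S|^2+\tfrac12V|\theta|^2)\vol$. Therefore
\[
 |S|^2\vol=d\Bigl(\sum_i\theta_i\,{*S^i}+\tfrac12|\theta|^2\,{*\theta}\Bigr).
\]
Wedging with the closed form $\lambda$ and integrating gives $S=0$.

Put $A=1+\vartheta\times{}+\vartheta\vartheta^{\mathsf T}$ and $\xi=A\eta$. The
equation $S=0$ says that $d\vartheta=\vartheta\times\xi$. So $r=|\vartheta|$ is
constant, and $\xi=(1+r^2)\eta+d\vartheta$. We have
\[
 A^{-1}=\frac{1-\vartheta\times}{1+r^2},\qquad \det A=(1+r^2)^2,\qquad
 \operatorname{cof}A=(1+r^2)(1+\vartheta\times).
\]
For $\kappa=1$, \eqref{eq:GT} reads $d\eta=-(1+\vartheta\times){*\eta}$. Since
$d\xi=(1+r^2)d\eta$, it is equivalent to
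\begin{equation}\label{eq:MC}
 d\xi=-(\operatorname{cof}A)\,{*\eta},\qquad\text{that is,}\qquad
 d\xi^i=-\xi^j\wedge\xi^k .
\end{equation}
Thus $(\xi,\lambda)$ is a Maurer--Cartan coframe on a closed manifold. It
identifies the universal cover with $\SU(2)\times\RR$, in such a way that
$\xi=-2\,dg\,g^{-1}$, $\lambda=dt$, and deck transformations are right
translations. The equation $d\vartheta=\vartheta\times\xi$ says that
$g^{-1}\vartheta g$ is constant, and a right translation makes it $re_3$. This
is \eqref{eq:Berger}.

Conversely, the data \eqref{eq:Berger} satisfy $d\vartheta=\vartheta\times\xi$
and $\xi=A\eta$, so \eqref{eq:MC} gives \eqref{eq:GT}.
\end{proof}

\subsection{Axis normal form}
In this subsection $\epsilon=1$. The basic coframe $\eta$ makes the foliation
of $\hM$ transversely parallelizable. For such a foliation of a closed
connected manifold there is a fibre bundle
\[
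 p:\hM\longrightarrow W,
\]
with connected fibres, such that the basic functions are exactly the pullbacks
of the smooth functions on $W$ \cite{Molino}, \cite[\S4.1]{MM}. (The flows of
$X$ and the $E_i$ preserve the foliation and act transitively, so the
differentials of basic functions have constant rank.)

A closed basic one-form with integral periods is the differential of a basic
circle-valued function, and so comes from $W$. By
Lemma~\ref{lem:straighten}(i), such forms span $H^1(\hM;\RR)$. An exact basic
one-form also comes from $W$. Hence every closed basic one-form does, and
\begin{equation}\label{eq:b1W}
 b_1(W)=b_1(\hM)\ge1 .
\end{equation}

\begin{lemma}\label{lem:surface}
We have $\kappa=0$, and $W$ is a two-torus. After a constant rotation,
$\eta^2$, $\eta^3$ and $\theta$ are pulled back from $W$, and
\begin{equation}\label{eq:base}
 \theta=-dt,\qquad \eta^2+\ii\eta^3=e^{\ii\varphi}(dt+\ii\,d\varphi)
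\end{equation}
in suitable flat coordinates $(t,\varphi)$ on $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:b1W}, $\dim W\ge1$. If $\dim W=3$, basic forms descend to $W$, and
$\vol=d{*\theta}$ is an exact volume form on it. This is impossible.

Suppose $\dim W=1$, and let $\sigma=\sum s_i\eta^i$ be the pullback of an angle
form. Each $ds_i$ is a multiple of $\sigma$, so
$0=\sigma\wedge d\sigma=-\kappa|\sigma|^2\vol$. Thus $\kappa=0$, and $\theta$ is
closed and basic, hence a multiple of $\sigma$. At a maximum of $|\theta|$ we
can therefore write $d\theta_i=c_i\theta$, with $\sum c_i\theta_i=0$. At that
point
\[
 \vol=d{*\theta}=\sum_i d\theta_i\wedge{*\eta^i}+2|\theta|^2\vol
 =2|\theta|^2\vol .
\]
So $|\theta|^2\le\frac12$ everywhere, contrary to
Lemma~\ref{lem:straighten}(iii).

Thus $W$ is a surface. The $E_i$ preserve basic functions, so they project to
vector fields $\bar E_i$ spanning $TW$. Put $\bar E_y=\sum y_i\bar E_i$ and
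$\vartheta=(\theta_1,\theta_2,\theta_3)$. On a connected cover $W'$ of degree at
most two there is a map $v:W'\to S^2$ with $\bar E_v=0$, and $y\mapsto\bar E_y$
identifies $v^*TS^2$ with $TW'$. For constant $y,z$, \eqref{eq:GT} gives
\[
 [\bar E_y,\bar E_z]=\bar E_w,\qquad
 w=(\vartheta\cdot z)y-(\vartheta\cdot y)z+\kappa\,y\times z .
\]
Expanding $[\bar E_y,\bar E_v]=0$ at a point where $y\perp v$, we find
\[
 dv(\bar E_y)=-(\vartheta\cdot v)\,y+\kappa\,v\times y .
\]
The Jacobian of $v$ is therefore $(\vartheta\cdot v)^2+\kappa^2\ge0$. On the
other hand $2\deg v=\chi(W')\le0$, because $W'$ is oriented and has $b_1\ge1$.
So the Jacobian vanishes identically. Hence $\kappa=0$, $\vartheta\cdot v=0$,
and $v$ is constant. Rotate so that $v=e_1$. Then $\eta^2,\eta^3$ form a
coframe on $W$, which is thus a torus, and $\theta$ is a closed form on $W$.

Give $W$ the complex structure for which $\alpha=\eta^2+\ii\eta^3$ has type
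$(1,0)$. Rescale temporarily by a positive function on $W$ so that $\theta$ is
harmonic. It is nonzero, since otherwise we would have a normal presentation
with $\epsilon=0$. So $\theta=-dt$ for a flat holomorphic coordinate
$z=t+\ii\varphi$, and $dz=\zeta\alpha$ for a nowhere-zero function $\zeta$.
From $d\alpha=\theta\wedge\alpha$ we see that the closed form $d\log\zeta-dt$
has type $(1,0)$. It therefore equals $k\,dz$ with $k$ constant. Then
$d\log|\zeta|=dt+\operatorname{Re}(k\,dz)$ is exact and has constant
coefficients, so it vanishes and $k=-1$. After a constant rescaling and a
translation of $\varphi$ we have $\zeta=e^{-\ii\varphi}$, which is
\eqref{eq:base}.

The coframe $(\eta^1,dt,d\varphi)$ is now oriented and orthonormal, with
$d\eta^1=-dt\wedge\eta^1$. Hence
\begin{equation}\label{eq:stars}
 d{*dt}=-\vol,\qquad d{*d\varphi}=0 .
\end{equation}
So the rescaled presentation is normal, and by Proposition~\ref{prop:normal} it
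is the original one.
\end{proof}

\begin{proposition}\label{prop:axis}
If $\epsilon=1$, the structure belongs to family \textup{(II)} and $b_1(M)=2$.
\end{proposition}

\begin{proof}
Put $\mathcal H=\Span\{\cos\varphi,\sin\varphi\}$. By \eqref{eq:stars}, $\Box$
acts on basic functions as $\partial_t^2-2\partial_t+\partial_\varphi^2+1$. Its
Fourier symbol $1-|k|^2-2\ii k_t$ vanishes only at $k=(0,\pm1)$. By
Lemma~\ref{lem:key}, $u$ is basic whenever $\Box u$ is. Hence
$\ker\Box=\mathcal H$ and $\mathcal H\cap\im\Box=0$. Since the index is zero,
\begin{equation}\label{eq:split}
 C^\infty(\hM)=\im\Box\oplus\mathcal H .
\end{equation}

We next find a one-form $\sigma$ of weight one with $D\sigma=0$ and with
$\int\sigma\wedge\eta^1=1$ over each fibre of $p$. The fibres carry the coframe
$(\lambda,\eta^1)$, so they are oriented tori. Let $\mathcal E$ be the local
system of their first cohomology groups. Let $\mathcal R_k$ be the rank-one
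local system on $W$ defined by $d+k\theta\wedge$. Fourier series show that
$H^*(W;\mathcal R_k)=0$ for $k\ne0$. The form $\eta^1$ is $D$-closed of weight
$-1$, and it is not exact on a fibre since it has no zeros there. Pairing with
it gives an exact sequence
\[
 0\longrightarrow\mathcal R_2\longrightarrow\mathcal E\otimes\mathcal R_1
 \longrightarrow\RR\longrightarrow0 .
\]
As $H^1(W;\mathcal R_2)=0$, the section $1$ lifts to
$H^0(W;\mathcal E\otimes\mathcal R_1)$. As $H^2(W;\mathcal R_1)=0$, the Leray
spectral sequence lifts it further to $H^1(\hM;p^*\mathcal R_1)$. This gives
$\sigma$.

Write $\sigma=DU$ locally. Two such primitives differ by a $D$-parallel
function, which $\Box$ kills, so $\Box U$ is a global function. Adding a global
$Du$ to $\sigma$ does not change the fibre integral, and by \eqref{eq:split} we
can arrange that $\Box U\in\mathcal H$. Then \eqref{eq:key} gives
$\Box_0\,\sigma(X)=0$, so $\sigma(X)$ is constant. The constant is nonzero
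because the fibre integral is. Divide by it and take $\lambda=\sigma$. By
\eqref{eq:time},
\begin{equation}\label{eq:axisfinal}
 d\lambda=dt\wedge\lambda,\qquad
 H=\tau\vol=d(\tau\,\eta^1\wedge d\varphi),\qquad \tau\in\mathcal H .
\end{equation}

If $L$ is not orientable, then $\jmath$ fixes $\theta$ and negates $\eta$. By
\eqref{eq:base} it negates $e^{\ii\varphi}$, and so it fixes
$\tau\,\eta^1\wedge d\varphi$. Thus $(-\jmath^*\lambda,\eta,\jmath^*B)$ is a
second presentation satisfying \eqref{eq:axisfinal}. Shifts are affine, so we
may average the two and assume $\jmath^*\lambda=-\lambda$ and $\jmath^*B=B$. In
all cases the closed form $B-\tau\,\eta^1\wedge d\varphi$ is defined on $M$, and
we remove it.

On the universal cover, write $e^t\eta^1=dx$ and $e^{-t}\lambda=dy$. The map
$(x,y,t,\varphi)$ to $\RR^4$ is a local isometry from the complete metric
$\lambda^2+\sum(\eta^i)^2$ to
$e^{2t}dy^2+e^{-2t}dx^2+dt^2+d\varphi^2$, hence a diffeomorphism. This gives
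\eqref{eq:axis}. A deck transformation of $M$ preserves $(\lambda,\eta)$ up to a
common sign, so it has the form \eqref{eq:deck}. The fibre of $p$ is the
$(x,y)$-plane modulo $\Lambda$, and $W$ is the $(t,\varphi)$-plane modulo the
part of $\Pi$ with $m$ even. Hence $\Lambda$ and $\Pi$ are lattices. Finally,
$dt$ and $d\varphi$ descend to $M$, and by \eqref{eq:b1W} their classes are a
basis of $H^1(\hM;\RR)$. So $b_1(M)=2$.
\end{proof}

\subsection{The four families and their topology}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:normal} gives Riemannianity.
Propositions~\ref{prop:taut}--\ref{prop:Berger} and~\ref{prop:axis} place the
structure in one of the families, with the stated value of $b_1$.

\emph{The models.} All of them satisfy Proposition~\ref{prop:integrable}. In
(I) we have $\kappa=1$, $d\theta={*\theta}$ and $\mu=-\theta$. In the other
families $\kappa=0$, $\mu=0$ and $H$ is horizontal. Family (I) has
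$\epsilon=0$ and $K\ne0$, and family (II) has $\epsilon=1$. Families (III) and
(IV) have $\epsilon=0$ and $K=0$, with $b_1=3$ (by the Gysin sequence) and
$b_1=4$ respectively. So the families are disjoint.

Families (III) and (IV) are plainly nonempty, and a translation of $\RR$
generates a group for (I). For (II), let $x,y$ be eigencoordinates on
$\RR^2\supset\ZZ^2$ for a matrix $C\in\operatorname{SL}(2,\ZZ)$ with eigenvalues
$e^{\pm T}$, $T>0$. Take the group generated by $\ZZ^2$ and the two maps
\eqref{eq:deck} with $x_0=y_0=0$ and $(u,m)=(T,0)$, $(0,2)$.

\emph{Finite covers.} In (I), a deck transformation that moves $t$ generates a
subgroup of finite index. Its quotient is the mapping torus of a translation
of $\SU(2)$, which is $S^3\times S^1$. In (III), the Euler class is
$n\,dx^1\wedge dx^2$ in suitable integral coordinates, so $M$ is the quotient of
$\mathrm{KT}$ by a cyclic group of order $|n|$.

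In (II), pass to the elements with $m$ even. Their linear parts preserve
$\Lambda$, so $2\cosh u\in\ZZ$, and the values of $u$ form a group $T\ZZ$ with
$T>0$. Choose $\gamma_1,\gamma_2$ over a basis of $\Pi$, with $u=T$ and $u=0$
respectively. Then $\gamma_1$ acts on $\Lambda$ by a matrix $C$ of trace
$2\cosh T>2$. The element $\gamma_2$ translates $(x,y)$ by some $w$, and the
commutator shows that $(C-1)w\in\Lambda$. So a power of $\gamma_2$, corrected
by an element of $\Lambda$, is a translation of $\varphi$ alone. Together with
$\Lambda$ and $\gamma_1$ it generates a subgroup of finite index. After adding
a multiple of $t$ to $\varphi$, we see that its quotient is $N_C\times S^1$.

\emph{Parallelizability and symplectic forms.} Since $\chi(M)=0$, there is a
nowhere-zero vector field, and its quaternionic multiples in
$TM\cong L\otimes\HH$ form a frame. The formula for $b_2$ is \eqref{eq:betti}.
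In (I) the field $K$ has no zeros and $b_2=0$, so there is no symplectic form.
In the other families $K\equiv0$ and $b_2>0$. A symplectic form is given by
$dx\wedge dy+dt\wedge d\varphi$ in (II), and by any constant nondegenerate form
in (IV). In (III) take $\lambda\wedge\alpha^1+\alpha^2\wedge\alpha^3$, where
$(\alpha^i)$ is a constant coframe on the base with
$d\lambda=\alpha^1\wedge\alpha^2$.

\emph{The leaves.} In (I), (III) and (IV) the flow of $X$ preserves the coframe
$(\lambda,\eta)$. So $X$ is a unit Killing field, and the foliation is oriented
and taut. A diffeomorphism that preserves a coframe and fixes a point is the
identity. Hence if one leaf is closed, all leaves have the same least period
and $X$ generates a principal circle action.

In (II) no leaf is closed: a closed leaf would give a nonzero vector of
$\Lambda$ on the $y$-axis, and the powers of $C$ would contract it to zero. If
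the foliation were taut, the unit one-form $\lambda'$ along the leaves in $\hM$
would have $\lambda'(X)>0$ and horizontal differential. Then
\[
 0<\int\lambda'\wedge\vol=\int\lambda'\wedge d{*\theta}
 =\int d\lambda'\wedge{*\theta}=0,
\]
which is absurd.
\end{proof}

\end{document}
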